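\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\operatorname{Pol}(\mathfrak{p}^-)_q}
\newcommand{\Hol}{\mathbb{C}[\mathfrak{p}^-]_q}
\newcommand{\Ahol}{\mathbb{C}[\mathfrak{p}^+]_q}
\newcommand{\XS}{\mathbb{C}[\mathbb{X}_{\mathbb{S}}]}
\newcommand{\zl}{z_{\mathrm{low}}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bf A SHORT CONSTRUCTION OF THE\\ QUANTUM CANONICAL EMBEDDING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{section}{-1}

\section{Foreword}

A bounded symmetric domain lies in a vector space $\mathfrak{p}^-$, which is in turn an
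open cell of a flag variety. L.~Vaksman \cite[\S2.6]{V} quantized the second inclusion. He
embedded the polynomial $*$-algebra $\Pol$ into a localization of $\C[G]_q$, compatibly
with the action of $U_q\mathfrak{g}$; see also his book \cite{Vbook}. The matrix ball had
been treated earlier in \cite{SSV}. This note gives a short algebraic proof of his theorem
(Theorem \ref{main} below), for every Hermitian symmetric pair and every $q\in(0,1)$.

The proof in \cite{V}, the only one for general $\mathfrak{g}$ known to us, builds the
embedding of the holomorphic polynomials and the involution from the longest element of
the quantum Weyl group. It reaches the localization by interpolation in powers of $q$. It
derives injectivity from the Hilbert space representations of compact quantum groups and a
faithful Fock representation. None of these tools is needed here. We use three
observations instead.
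\begin{itemize}
\item The holomorphic part of the embedding is inverse to the map which assigns to a
fraction $f$ the functional $\xi\mapsto(\text{constant term of }\xi f)$.
\item The R-matrix commutes with the clearing of denominators, provided that holomorphic
denominators are written on the left and antiholomorphic ones on the right.
\item Once denominators are cleared, injectivity follows from the identity
$(U_q\mathfrak{g}\otimes 1)\Delta(U_q\mathfrak{g})=U_q\mathfrak{g}\otimes U_q\mathfrak{g}$.
\end{itemize}

Several ingredients have known sources. The identification of the quantum big cell with
the dual of a generalized Verma module (Proposition \ref{hol}) appears, with left and
right interchanged, in Kolb \cite[\S3.4]{Ko}, and we follow his use of a direct limit.
Lemma \ref{exchange} is the standard exchange relation for matrix elements; compare
\cite[\S3]{HK} and \cite[\S2.6]{V}. Lemma \ref{disjoint} is the dual form of the cyclicity
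of the tensor product of a highest and a lowest weight vector \cite[\S23.3]{Lu}; it also
underlies the description of quantum flag manifolds in \cite[\S3]{HK}. We extend the
action to the localization by the convolution method of \cite{Ta,SvO}. For
$\mathfrak{sl}_N$ the involution was defined by signs in \cite{SSV}. Our contribution is
the short route from these ingredients to the theorem. All of them are proved below. We
quote only the construction of $\Pol$ from \cite{SV} and the textbook facts (A)--(C) of
Section \ref{facts}.

\section{Preliminaries}

\subsection{Notation and standard facts}\label{facts}

Let $\mathfrak{g}$ be a simple complex Lie algebra with Cartan matrix $(a_{ij})$, simple
roots $\alpha_1,\ldots,\alpha_l$, and invariant form $(\alpha_i,\alpha_j)=d_ia_{ij}$. We
write $Q$ for the root lattice, $Q_+=\sum_j\mathbb{Z}_+\alpha_j$, $P_+$ for the dominant
integral weights, $\overline{\omega}_j$ for the fundamental weights, and $w_0$ for the
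longest element of the Weyl group. Fix an index $l_0$ such that $\alpha_{l_0}$ occurs in
the highest root with coefficient $1$, and put
$$
\mathbb{S}=\{1,\ldots,l\}\setminus\{l_0\},\qquad \omega=\overline{\omega}_{l_0},\qquad
\omega'=-w_0\omega .
$$
Note that $(\omega',\omega')=(\omega,\omega)$. Algebras, subalgebras and homomorphisms are
unital.

Fix $q\in(0,1)$ and set $q_j=q^{d_j}$. The Hopf algebra $U=U_q\mathfrak{g}$ has generators
$E_j,F_j,K_j^{\pm1}$, the Drinfeld--Jimbo relations, and the comultiplication
$$
\Delta E_j=E_j\otimes1+K_j\otimes E_j,\quad
\Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j,\quad \Delta K_j=K_j\otimes K_j .
$$
The subalgebras generated by the $E_j$, by the $F_j$ and by the $K_j^{\pm1}$ are denoted
by $U^+$, $U^-$ and $U^0$. A vector has weight $\mu$ if each $K_j$ multiplies it by
$q^{(\alpha_j,\mu)}$.

The compact involution of $U$ is given by $E_j^\star=K_jF_j$, $F_j^\star=E_jK_j^{-1}$,
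$K_j^\star=K_j$. It satisfies
\begin{equation}\label{Sstar}
S(E_j)^\star=-q_j^{-2}F_j,\qquad S(F_j)^\star=-q_j^{2}E_j .
\end{equation}
The noncompact involution is $\xi^*=\theta_q(\xi^\star)$, where the automorphism
$\theta_q$ changes the signs of $E_{l_0},F_{l_0}$ and fixes the other generators. For
either involution, $\xi\mapsto S(\xi)^*$ is an involutive antilinear algebra automorphism
which reverses the comultiplication. A $(U,*)$-module algebra is a $U$-module algebra with
an involution such that
\begin{equation}\label{compat}
(\xi f)^*=S(\xi)^*f^* .
\end{equation}

The following facts can be found in \cite{Jant,Jo,KS}.

\medskip\noindent
{\bf (A)} Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective. For
$\Lambda=\sum_j\Lambda_j\overline{\omega}_j\in P_+$, the simple module $L(\Lambda)$ with
highest weight vector $v(\Lambda)$ is finite dimensional, and the annihilator of
$v(\Lambda)$ in $U^-$ is $\sum_jU^-F_j^{\Lambda_j+1}$. Its dual is isomorphic to
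$L(-w_0\Lambda)$. The vectors of $L(\Lambda)$ killed by all $F_j$ form a line of weight
$w_0\Lambda$, which generates $L(\Lambda)$ over $U^+$. There is a scalar product on
$L(\Lambda)$ with $(\xi u,v)=(u,\xi^\star v)$ and $\|v(\Lambda)\|=1$.

\medskip\noindent
{\bf (B)} The space $\Hom(U,\C)$ is a $U$-module algebra under
\begin{equation}\label{dual}
(fg)(\xi)=(f\otimes g)(\Delta\xi),\qquad (\xi f)(\eta)=f(\eta\xi).
\end{equation}
The matrix elements of the modules $L(\Lambda)$ span a subalgebra
$$
C=\C[G]_q=\bigoplus_{\Lambda\in P_+}\Hom(\operatorname{End}L(\Lambda),\C).
$$
It is a $(U,\star)$-module algebra for $f^\star(\xi)=\overline{f(S(\xi)^\star)}$, and it
has no zero divisors \cite[9.1.9]{Jo}, \cite[I.8.9]{BG}.

\medskip\noindent
{\bf (C)} The universal R-matrix is $R=\Theta\,q^{-t_0}$. Here $q^{-t_0}$ multiplies a
tensor of vectors of weights $\mu,\nu$ by $q^{-(\mu,\nu)}$, and
$$
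\Theta=1\otimes1+\sum_{0\ne\beta\in Q_+}\Theta_\beta,\qquad
\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}.
$$
On tensor products of finite dimensional weight modules one has
$R\,\Delta(\xi)=\Delta^{\mathrm{op}}(\xi)R$. We abbreviate
$\Theta=\sum\Theta'\otimes\Theta''$.

\subsection{\boldmath The algebra $\Pol$}

We recall the construction of \cite{SV}. Let $U_q\mathfrak{q}^+$ be the Hopf subalgebra
generated by $U^0$, $U^+$ and the $F_j$ with $j\in\mathbb{S}$. The generalized Verma
module $N=N(\mathfrak{q}^+,0)$ has a generator $v_0$ and the defining relations
$\eta v_0=\varepsilon(\eta)v_0$, $\eta\in U_q\mathfrak{q}^+$. It is the quotient of the
Verma module of highest weight $0$ by the singular vectors $F_jv_0$, $j\in\mathbb{S}$.
Hence the annihilator of $v_0$ in $U^-$ is $\sum_{j\in\mathbb{S}}U^-F_j$. Comparison with
(A) gives
\begin{equation}\label{stable}
\dim N_{-\beta}=\dim L(n\omega)_{n\omega-\beta}
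\end{equation}
whenever the coefficient of $\alpha_{l_0}$ in $\beta\in Q_+$ is at most $n$.

The $U$-module algebra $\Hol$ is the graded dual of $N$. The action is
$(\xi\varphi)(v)=\varphi(S(\xi)v)$, and the product is dual to the coproduct
$\xi v_0\mapsto\Delta^{\mathrm{op}}(\xi)(v_0\otimes v_0)$. We identify $\varphi$ with the
functional $\xi\mapsto\varphi(S(\xi)v_0)$ on $U$. The two operations then become
\eqref{dual}, and $\Hol$ becomes the span of those weight vectors of $\Hom(U,\C)$ which
satisfy
\begin{equation}\label{invariance}
\varphi(\eta\xi)=\varepsilon(\eta)\varphi(\xi),\qquad \eta\in U_q\mathfrak{q}^+,\ \xi\in U.
\end{equation}
The subspace of weight $\alpha_{l_0}$ in $\Hol$ is a line. The element $\zl$ is the vector
on this line with $F_{l_0}\zl=q_{l_0}^{1/2}$.

The algebra $\Ahol$ is obtained in the same way from the generalized Verma module with
lowest weight $0$. The $(U,*)$-module algebra $\Pol$ contains $\Hol$ and $\Ahol$ as
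$U$-module subalgebras, and its involution interchanges them. Multiplication
$\Hol\otimes\Ahol\to\Pol$ is bijective, and the two factors are permuted by the R-matrix:
\begin{equation}\label{cross}
f_+f_-=q^{(\beta,\gamma)}\sum(\Theta''f_-)(\Theta'f_+)
\end{equation}
for $f_-\in\Hol$ of weight $\beta$ and $f_+\in\Ahol$ of weight $-\gamma$. The sum is
finite because the weights of $\Hol$ lie in $Q_+$.

\subsection{The simplest example}

This example serves only for orientation. For $\mathfrak{g}=\mathfrak{sl}_2$ the algebra
$\Pol$ is generated by $z,z^*$ subject to $z^*z=q^2zz^*+1-q^2$. Give $\C[SL_2]_q$ the
involution $t_{11}^*=-t_{22}$, $t_{12}^*=-qt_{21}$, and invert $x=t_{12}t_{12}^*$. The
element $z=t_{12}^{-1}t_{11}$ satisfies
$$
zz^*=1-x^{-1},\qquad z^*z=1-q^2x^{-1},
$$
and so obeys the required relation. For $k,m\le n$, multiply $z^kz^{*m}$ by $t_{12}^n$ on
the left and by $t_{12}^{*n}$ on the right. Up to nonzero scalars, the results are the
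linearly independent elements $t_{12}^{n-k}t_{11}^k\cdot t_{22}^mt_{21}^{n-m}$. We shall
clear denominators in the same way in general.

\section{The canonical embedding}

\subsection{Introduction}

Let $C_{\lambda,\mu}\subset C$ be the span of the matrix elements $\xi\mapsto(\xi u,v)$
with $v$ of weight $\lambda$ and $u$ of weight $\mu$. This is a bigrading of the algebra
$C$, and $\mu$ is the weight for the action of $U$. One has
$C_{\lambda,\mu}^\star=C_{-\lambda,-\mu}$, and $C_{\lambda,\mu}=0$ unless
$\lambda-\mu\in Q$.

For $n\in\mathbb{Z}_+$ let $V_n^-$ be the space of all $a\in C$ such that
\begin{equation}\label{Vminus}
a(F_j\xi)=0,\qquad a(K_j\xi)=q^{(\alpha_j,n\omega')}a(\xi)\qquad
\text{for all }j\text{ and all }\xi\in U.
\end{equation}
By (B) it consists of the functionals $\xi\mapsto(\xi u,v(n\omega'))$, so
$V_n^-\cong L(n\omega')$. This module is dual to $L(n\omega)$, whence
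\begin{equation}\label{dims}
\dim(V_n^-)_{\beta-n\omega}=\dim L(n\omega)_{n\omega-\beta}.
\end{equation}
The formulas for $\Delta$ show that $(V_1^-)^n$ is a submodule of $V_n^-$. It is nonzero,
so $V_n^-=(V_1^-)^n$. Put $V_n^+=(V_n^-)^\star$. By \eqref{Sstar} and \eqref{Vminus},
\begin{equation}\label{Vplus}
b(E_j\xi)=0,\qquad b\in V_n^+,\ \xi\in U.
\end{equation}

Choose a unit vector $u_0$ of the lowest weight $-\omega$ in $L(\omega')$, and set
$$
t(\xi)=(\xi u_0,v(\omega')),\qquad t'=q_{l_0}^{1/2}E_{l_0}t,\qquad x=tt^\star .
$$
These are the elements so denoted in \cite[\S2.4]{V}. The factor $q_{l_0}^{1/2}$ makes
$E_{l_0}u_0$ a unit vector, and the phase of $u_0$ affects neither $x$ nor the fraction
$t^{-1}t'$ used below. We have $t\in V_1^-\cap C_{\omega',-\omega}$ and
\begin{equation}\label{t}
F_jt=0,\quad E_jt^\star=0\ \ (\text{all }j),\qquad E_jt=0\ \ (j\in\mathbb{S}),\qquad
F_{l_0}t'=q_{l_0}^{1/2}t .
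\end{equation}
The second relation follows from the first and \eqref{Sstar}, the third from \eqref{dims},
and the last from the formula for $[E_{l_0},F_{l_0}]$. In particular, $\C t^n$ is the
lowest weight line of $V_n^-$.

\subsection{An exchange relation and the localization}

\begin{lemma}\label{exchange}
Let $f\in C_{\lambda,\mu}$, and let $a\in V_n^-$ have weight $\nu$. Then
$$
\sum(\Theta''a)(\Theta'f)=q^{(\mu,\nu)-n(\lambda,\omega')}\,fa .
$$
\end{lemma}

{\bf Proof.} By (C), the value of the left hand side at $\xi\in U$ is
$$
q^{(\mu,\nu)}(f\otimes a)\big(\Delta^{\mathrm{op}}(\xi)R\big)=
q^{(\mu,\nu)}(f\otimes a)\big(\Theta\,q^{-t_0}\Delta(\xi)\big).
$$
By \eqref{Vminus} only the term $1\otimes1$ of $\Theta$ contributes, and then $q^{-t_0}$
produces the factor $q^{-(\lambda,n\omega')}$. \hfill$\square$

\medskip

Take $a=t$. The left hand side reduces to $tf$, which gives the first of the relations
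\begin{equation}\label{qc}
ft=q^{(\lambda,\omega')+(\mu,\omega)}\,tf,\qquad
ft^\star=q^{(\lambda,\omega')+(\mu,\omega)}\,t^\star f,\qquad f\in C_{\lambda,\mu}.
\end{equation}
To get the second, write the first for $f^\star$ and apply $\star$. The choice $f=t^\star$
yields $tt^\star=t^\star t$.

Thus $x$ is a nonzero element of $C_{0,0}$ with $xC=Cx$. Since $C$ has no zero divisors,
it embeds into the Ore localization $C_x=\C[G]_{q,x}$ at the powers of $x$. The elements
$t$ and $t^\star$ are invertible in $C_x$. The bigrading and the relations \eqref{qc}
extend to $C_x$.

\begin{proposition}\label{local}
There is exactly one $U$-module algebra structure on $C_x$ extending that of $C$.
\end{proposition}

{\bf Proof.} Give $\Hom(U,C_x)$ the convolution product. The Leibniz rule says that
$$
\delta:C\to\Hom(U,C_x),\qquad \delta(f)(\xi)=\xi f,
$$
is an algebra homomorphism. Put $\rho(\xi)=\varepsilon(\xi)-x^{-1}(\xi x)$, so that
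$\delta(x)=x(1-\rho)$. As $x$ has weight $0$, the map $\rho$ vanishes on $U^0$. Hence its
$k$-th convolution power vanishes on each monomial with fewer than $k$ letters $E_j,F_j$.
The series $\sum_k\rho^k$ therefore makes sense and inverts $1-\rho$. So $\delta(x)$ is
invertible, and $\delta$ has a unique extension to a homomorphism on $C_x$.

This proves uniqueness, and it defines $\xi f=\delta(f)(\xi)$ for $f\in C_x$ in such a way
that the Leibniz rule holds. Both $\xi(\eta f)$ and $(\xi\eta)f$, as functions of $f$, are
algebra homomorphisms $C_x\to\Hom(U\otimes U,C_x)$. They agree on $C$, hence on $C_x$. In
the same way $1\cdot f=f$. \hfill$\square$

\medskip

By \eqref{t} and the formulas for $\Delta$, the operator $F_j$ commutes with left
multiplication by $t$, and $E_j$ commutes with right multiplication by $t^\star$.
Therefore
\begin{equation}\label{clear}
F_j(t^nf)=t^nF_jf,\qquad E_j(ft^{\star n})=(E_jf)\,t^{\star n},\qquad
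f\in C_x,\ n\in\mathbb{Z}.
\end{equation}

\subsection{\boldmath The embedding of $\Hol$}

Let $B\subset C_x$ be the subalgebra generated by $t^{-1}V_1^-$. By \eqref{qc},
$(t^{-1}V_1^-)^n=t^{-n}V_n^-$. Since $1\in t^{-1}V_1^-$, the algebra $B$ is the increasing
union
$$
B=\bigcup_{n\ge0}t^{-n}V_n^- .
$$

\begin{lemma}\label{generate}
$B$ is the smallest $U$-module subalgebra of $C_x$ containing $t^{-1}t'$.
\end{lemma}

{\bf Proof.} For $a\in V_1^-$, apply $E_j$ to $a=t\cdot t^{-1}a$ to obtain
$$
t^{-1}E_ja=(t^{-1}E_jt)(t^{-1}a)+q^{-(\alpha_j,\omega)}E_j(t^{-1}a).
$$
Hence $E_j(t^{-1}V_1^-)\subset B$. The operators $K_j^{\pm1}$ and $F_j$ preserve
$t^{-1}V_1^-$, the latter by \eqref{clear}. So $B$ is $U$-stable.

Now let $B'$ be a $U$-module subalgebra containing $t^{-1}t'$. By \eqref{t} it contains
every $t^{-1}E_jt$. The same formula then shows that $\{a\in V_1^-\mid t^{-1}a\in B'\}$ is
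stable under all $E_j$. This space contains $t$, so it equals $V_1^-$, and $B\subset B'$.
\hfill$\square$

\begin{proposition}\label{hol}
There is an isomorphism of $U$-module algebras $i:\Hol\to B$ with $i(\zl)=t^{-1}t'$.
\end{proposition}

{\bf Proof.} By \eqref{dims}, the weights of $B$ lie in $Q_+$, with $B_0=\C\cdot1$ and
$B_{\alpha_j}=0$ for $j\in\mathbb{S}$. Let $\chi:B\to\C$ be the projection onto the weight
zero component. It is an algebra homomorphism, and
$\chi(\eta f)=\varepsilon(\eta)\chi(f)$ for the generators $\eta$ of $U_q\mathfrak{q}^+$,
hence for all its elements. By \eqref{dual} and \eqref{invariance}, the formula
$$
\Phi(f)(\xi)=\chi(\xi f)
$$
defines a homomorphism of $U$-module algebras $\Phi:B\to\Hol$.

A nonzero submodule of $B$ contains a nonzero vector $t^{-n}a$, $a\in V_n^-$, which is
killed by all $F_j$. By \eqref{clear}, $a\in\C t^n$, so the submodule contains $1$. As
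$\Phi(1)\ne0$, the map $\Phi$ is injective. For $\beta\in Q_+$ and large $n$, the
equalities \eqref{dims} and \eqref{stable} give
$$
\dim B_\beta\ \ge\ \dim(V_n^-)_{\beta-n\omega}=\dim N_{-\beta}=\dim(\Hol)_\beta .
$$
So $\Phi$ is also surjective. Finally, $t^{-1}t'$ has weight $\alpha_{l_0}$, and
$F_{l_0}(t^{-1}t')=q_{l_0}^{1/2}$ by \eqref{clear} and \eqref{t}. Thus
$\Phi(t^{-1}t')=\zl$, and we take $i=\Phi^{-1}$. \hfill$\square$

\subsection{\boldmath The $*$-algebra $\XS_{q,x}$}

\begin{proposition}\label{star}
$C_x$ has an involution $*$ which makes it a $(U,*)$-module algebra and satisfies
$t^*=t^\star$ and $(V_n^-)^*=V_n^+$.
\end{proposition}

{\bf Proof.} Let $\theta$ act on $C_{\lambda,\mu}\ne0$ by $(-1)^k$, where $k$ is the
coefficient of $\alpha_{l_0}$ in $\mu-w_0\lambda\in Q$. Then $\theta$ is an involutive
automorphism of $C$ which commutes with $\star$, fixes $t$, and preserves each $V_n^-$.
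The operators $E_j,F_j$ keep $\lambda$ and change $\mu$ by $\pm\alpha_j$, so
$\theta(\xi f)=\theta_q(\xi)\theta(f)$. Therefore $f^*=\theta(f^\star)$ is an involution
of $C$ which satisfies \eqref{compat} and has the two stated properties.

Since $x^*=x$, the involution extends to $C_x$. The map sending $f$ to
$\xi\mapsto(S(\xi)^*f^*)^*$ is an algebra homomorphism $C_x\to\Hom(U,C_x)$. It agrees with
$\delta$ on $C$, hence on $C_x$. This is \eqref{compat}. \hfill$\square$

\medskip

Following \cite{V}, let $\XS_q$ be the smallest $U$-module subalgebra of $C$ containing
$t$ and $t^\star$. It is generated by $Ut=V_1^-$ and $Ut^\star=V_1^+$, so it is
$*$-stable. The conditions \eqref{compat} and $t^*=t^\star$ determine an involution on
these generators. Hence on $\XS_q$ our involution coincides with that of \cite[\S2.5]{V}.

Let $\XS_{q,x}\subset C_x$ be generated by $\XS_q$ and $x^{-1}$. It is a $(U,*)$-module
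subalgebra, because $\xi(x^{-1})=-x^{-1}(\xi x)x^{-1}$ for $\xi=E_j,F_j$. It contains
$t^{-1}=t^*x^{-1}$, and therefore both $B$ and
$$
B^*=\bigcup_{n\ge0}V_n^+(t^*)^{-n}.
$$

\subsection{\boldmath The canonical embedding of $\Pol$}

\begin{lemma}\label{disjoint}
The multiplication map $V_n^-\otimes V_n^+\to C$ is injective.
\end{lemma}

{\bf Proof.} Its kernel $Z$ is a $U$-submodule. Regard $\zeta\in Z$ as a functional on
$U\otimes U$; it vanishes on $\Delta(U)$. For $\eta\in U^+$ we have
$\Delta\eta\in\eta\otimes1+\sum_jU\otimes E_jU$, so \eqref{Vplus} gives
$$
\zeta(\eta\otimes1)=\zeta(\Delta\eta)=0 .
$$
The functional $\zeta(\,\cdot\otimes1)$ belongs to $V_n^-$ and vanishes on $U^+$. By
\eqref{Vminus} it vanishes on $U^-U^0U^+=U$. Apply this conclusion to $\xi\zeta\in Z$:
$$
\zeta\big((\eta\otimes1)\Delta\xi\big)=0,\qquad \xi,\eta\in U.
$$
The elements $(\eta\otimes1)\Delta\xi$ span $U\otimes U$, since
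$1\otimes\xi=\sum(S(\xi_{(1)})\otimes1)\Delta\xi_{(2)}$. Hence $\zeta=0$.
\hfill$\square$

\begin{theorem}[Vaksman]\label{main}
\begin{itemize}
\item[1.] Exactly one homomorphism of $(U_q\mathfrak{g},*)$-module algebras
$\mathcal{I}:\Pol\to\XS_{q,x}$ sends $\zl$ to $t^{-1}t'$.
\item[2.] This homomorphism is injective.
\end{itemize}
\end{theorem}

{\bf Proof.} {\it Uniqueness.} By Lemma \ref{generate} and Proposition \ref{hol}, $\zl$
generates $\Hol$ as a $U$-module algebra. In turn, $\Hol$ generates $\Pol$ as a
$*$-algebra.

\medskip

{\it Existence.} The formula $i_+(f)=i(f^*)^*$ defines an algebra isomorphism
$i_+:\Ahol\to B^*$, which is $U$-linear by \eqref{compat}. Define a linear map by
$$
\mathcal{I}(f_-f_+)=i(f_-)\,i_+(f_+),\qquad f_-\in\Hol,\ f_+\in\Ahol .
$$
It is $U$-linear, commutes with $*$, and sends $\zl$ to $t^{-1}t'$. To see that it is
multiplicative we must check that \eqref{cross} holds for the images, that is,
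\begin{equation}\label{goal}
wu=q^{(\beta,\gamma)}\sum(\Theta''u)(\Theta'w)
\end{equation}
for $u\in B$ of weight $\beta$ and $w\in B^*$ of weight $-\gamma$.

The bidegrees of $u$ and $w$ are $(0,\beta)$ and $(0,-\gamma)$. Choose $n$ so large that
$$
a=t^nu\in V_n^-,\qquad b=wt^{*n}\in V_n^+ .
$$
Then $a$ has weight $\beta-n\omega$, and $b$ has bidegree $(-n\omega',n\omega-\gamma)$.
Multiply each side of \eqref{goal} by $t^n$ on the left and by $t^{*n}$ on the right. By
\eqref{qc}, the left hand side becomes
$$
q^{n(\beta+\gamma,\omega)}\,w\,t^nt^{*n}u=q^{n(\beta+\gamma,\omega)}\,ba .
$$
Since $\Theta''\in U^-$ and $\Theta'\in U^+$, the relations \eqref{clear} and Lemma
\ref{exchange} turn the right hand side into
$$
q^{(\beta,\gamma)}\sum(\Theta''a)(\Theta'b)=
q^{(\beta,\gamma)+(n\omega-\gamma,\,\beta-n\omega)+n^2(\omega',\omega')}\,ba=
q^{n(\beta+\gamma,\omega)}\,ba .
$$
The results agree, which proves \eqref{goal}.

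\medskip

{\it Injectivity.} As $i$ and $i_+$ are isomorphisms, it suffices to show that
multiplication is injective on $B\otimes B^*$. Each element of this space lies in
$t^{-n}V_n^-\otimes V_n^+(t^*)^{-n}$ for some $n$. There the claim is Lemma
\ref{disjoint}, because $t$ and $t^*$ are invertible. \hfill$\square$

\medskip

The proof also describes the image.

\begin{corollary}
The algebra $\Pol$ has no zero divisors, and
$$
\mathcal{I}\big(\Pol\big)=\bigcup_{n\ge0}t^{-n}\,V_n^-V_n^+\,(t^*)^{-n}.
$$
\end{corollary}

\begin{remark}
The arguments of Section 2 make no use of the assumption that $\alpha_{l_0}$ has
coefficient $1$ in the highest root.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} K. A. Brown, K. R. Goodearl, {\it Lectures on Algebraic Quantum Groups},
Birkh\"auser, 2002.

\bibitem{HK} I. Heckenberger, S. Kolb, {\it The locally finite part of the dual coalgebra
of quantized irreducible flag manifolds}, Proc. London Math. Soc. {\bf 89} (2004);
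arXiv:math/0301244.

\bibitem{Jant} J. C. Jantzen, {\it Lectures on Quantum Groups}, Amer. Math. Soc., 1996.

\bibitem{Jo} A. Joseph, {\it Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem{KS} A. Klimyk, K. Schm\"udgen, {\it Quantum Groups and Their Representations},
Springer, 1997.

\bibitem{Ko} S. Kolb, {\it The AS-Cohen-Macaulay property for quantum flag manifolds of
minuscule weight}, J. Algebra {\bf 319} (2008); arXiv:0707.1389.

\bibitem{Lu} G. Lusztig, {\it Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{SSV} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it Fock representations and
quantum matrices}, Internat. J. Math. {\bf 15} (2004); arXiv:math/0410605.

\bibitem{SV} S. Sinel'shchikov, L. Vaksman, {\it On $q$-analogues of bounded symmetric
domains and Dolbeault complexes}, Math. Phys. Anal. Geom. {\bf 1} (1998);
arXiv:q-alg/9703005.

\bibitem{SvO} S. Skryabin, F. Van Oystaeyen, {\it The Goldie theorem for $H$-module
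algebras}, J. Algebra {\bf 305} (2006).

\bibitem{Ta} M. Takeuchi, {\it Free Hopf algebras generated by coalgebras}, J. Math. Soc.
Japan {\bf 23} (1971).

\bibitem{V} L. L. Vaksman, with the participation of O. A. Bershtein, Ye. K. Kolisnyk and
S. D. Sinel'shchikov, {\it A quantum canonical embedding}, arXiv:0810.3629.

\bibitem{Vbook} L. L. Vaksman, {\it Quantum Bounded Symmetric Domains}, Transl. Math.
Monographs {\bf 238}, Amer. Math. Soc., 2010; Russian text: arXiv:0803.3769.

\end{thebibliography}

\end{document}
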